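# Unipotent orbits and local $L$-functions: a proof by counting poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heiermann proved that his extension of the local Langlands correspondence beyond supercuspidal representations, and the hypothesis on which it rests, are compatible with the Langlands–Shahidi local factors. We give a shorter proof. It uses neither the reducibility theory of induced representations nor the simplicity of the poles of the $\mu$-function, and it removes a hypothesis from his converse statement.

&nbsp;

Let $F$ be a non-archimedean local field of characteristic $0$ with residue field of order $q$, and let $G$ be the group of points of a quasi-split connected reductive $F$-group. In [He1], Heiermann builds Langlands parameters out of those of supercuspidal representations, subject to a condition on Harish-Chandra's $\mu$-function.

To state it, let $P=MU$ be a parabolic subgroup and $\Sigma_{red}(P)$ the set of reduced roots of the split center of $M$ in $U$. Each such root $\alpha$ determines a Levi subgroup $M_\alpha$ in which $M$ is maximal. For a unitary generic supercuspidal representation $\sigma$ of $M$ with elliptic parameter $\phi_\sigma:W_F\to{}^LM$, the condition is the following.

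**(LM)** *For every $\alpha\in\Sigma_{red}(P)$ and every real $x>0$, the function $s\mapsto\mu^{M_\alpha}(\sigma\otimes\chi_{s\alpha})$ has a pole at $x$ exactly when the connected centralizer of $\phi_\sigma(W_F)$ in $\widehat M_\alpha$ is not a torus and $\alpha(q)^x$ is $q$-distinguished in it.*

The first theorem of [He2] (2.3 there) derives (LM) from the equality of the Langlands–Shahidi $L$-functions of $\sigma$ with the Artin $L$-functions of $\phi_\sigma$. It includes a converse, under the assumption that the Artin $L$-functions have simple poles. Theorem 2.3 below gives both directions without that assumption.

The second theorem ([He2, 3.2 and 3.3]) says that equality of $\gamma$-factors on the supercuspidal support implies (LM), and also equality of all local factors for the parameters constructed in [He1]. These are 3.2 and 3.3 below.

The main simplification is in the first theorem, on which the second depends. Its proof in [He2] invokes

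- Harish-Chandra's results relating poles of $\mu$ to self-associate parabolic subgroups and to irreducibility of unitary induction;
- the triviality of the $L$-functions for parabolic subgroups which are not self-associate, and of all but the first two $L$-functions [Sh, 7.4, 7.5];
- Shahidi's irreducibility criterion [Sh, 7.6];
- the simplicity of the poles of $\mu$, a delicate point whose history is discussed in the introduction of [He3].

None of these is invoked here. We keep all the factors in Shahidi's product formula for $\mu$ and read off its divisor with multiplicities. The only further analytic input is that a rank-one intertwining operator for a supercuspidal representation has at most simple poles, and this matters only for the converse. On the dual side, the corresponding multiplicities count the positive roots of a group of semisimple rank at most one. This is why the Artin poles are automatically simple.

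The plan of comparing both sides with poles of $L$-functions is Heiermann's, as is the observation that the centralizer has semisimple rank at most one. So is the use of multiplicativity in section 3, where we only remove the separate passage through discrete series and tempered representations. The statement of Lemma 2.1 is essentially contained in [Sh, §§7–8], and bounding the zeros of $\mu$ by intertwining operators is classical. Among later works, [HK] applies the theorems of [He2], and [HO, 3.1] gives related product formulas using [Sh, 7.6]. The relation between $\mu$ and adjoint local factors also appears in [HSX, §5].

## 1. Notations and preliminaries

**1.1.** Let $I_F\subset W_F$ be the inertia and Weil groups, and $Fr$ a geometric Frobenius, so that $|Fr|=q^{-1}$. A non-trivial additive character of $F$ is fixed and omitted from the notation. We write $f\sim g$ if $f/g$ is a non-zero monomial in $q^{-s}$. The representations $\sigma,\tau,\pi$ are smooth and irreducible, and a tilde denotes the contragredient. Levi subgroups contain a fixed maximal split torus, and $L$-groups are formed with a finite Galois group.

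Let $S_M$ be the identity component of $Z(\widehat M)^{W_F}$. Its Lie algebra is $a^*_{M,\mathbb C}$ and its centralizer in $\widehat G$ is $\widehat M$. For $\lambda\in a^*_{M,\mathbb C}$ and $y>0$, put $y^\lambda=\exp((\log y)\lambda)\in S_M$. Thus $\alpha(q)^x=q^{x\alpha}$. The twist $\pi_\lambda=\pi\otimes\chi_\lambda$ corresponds, on admissible homomorphisms $\phi:W_F\times\mathrm{SL}_2(\mathbb C)\to{}^LM$, to the twist
$$\phi_\lambda(w,g)=|w|^\lambda\phi(w,g).$$
We call $\phi$ *bounded* if $\phi(W_F)$ is relatively compact.

**1.2.** The centralizer in $\widehat G$ of an admissible $\phi:W_F\to{}^LM$ is reductive, and $\phi$ is elliptic if and only if its connected centralizer in $\widehat M$ is $S_M$ [K, 10.1.1, 10.3.1].

An elliptic $\phi$ is a twist of a bounded homomorphism. Indeed, $\phi(I_F)$ is finite, so a power of $\phi(Fr)$ lies in $\widehat M$ and centralizes $\phi$. A further power lies in $S_M$, and a real twist moves it into the maximal compact subgroup of $S_M$.

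The notion of a $q$-distinguished element [He1, 3.5] is needed only in connected reductive groups of semisimple rank one. There, as in [He2, 2.2], it means that $q$ is an eigenvalue of the adjoint action of the element.

**1.3.** Let $P=MU$ be a parabolic subgroup and $\hat{\mathfrak u}=\mathrm{Lie}({}^LU)$. If $P$ is maximal, the weight spaces of $S_M$ in $\hat{\mathfrak u}$ are irreducible ${}^LM$-modules $(r_j,V_j)$, $1\le j\le m$. Shahidi's element $\tilde\alpha\in a_M^*$, a positive multiple of the reduced root, acts on $V_j$ by the scalar $j$. To a generic $\pi$, Shahidi attaches rational functions $\gamma(s,\pi,V_j)$ of $q^{-s}$, unchanged when all the data are conjugated [Sh, 3.5].

For general $P$, each weight space is one of the $V_j$ for exactly one of the pairs $(M_\alpha,P\cap M_\alpha)$, and its $\gamma$-factor is formed there. The local factors of a sum $V$ of weight spaces are the products of those of the summands. Each component $r_i$ considered in [He2] is such a sum. We use two basic properties.

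**(1.3.1)** [Sh, (3.10), (3.12)]; see also [CHL, §2.3]. If $V$ is a weight space on which $\lambda$ acts by $c$, then
$$\gamma(s,\pi_\lambda,V)\sim\gamma(s+c,\pi,V),\qquad \gamma(s,\pi,V)\,\gamma(1-s,\tilde\pi,V)\sim1 .$$

**(1.3.2)** [Sh, (3.13)]. Let $P$ be maximal, let $Q$ be a parabolic subgroup of $M$ with Levi factor $M_1$, and let $\pi\subset i_Q^M\sigma$, with $\pi$ and $\sigma$ generic. Then $\gamma(s,\pi,V_j)=\prod\gamma(s,\sigma,V')$, where $V'$ runs over the irreducible ${}^LM_1$-constituents of $V_j$. Each factor is formed in the group $M_{1,\beta}$ to which $V'$ belongs. (Shahidi lists these groups by means of a reduced decomposition and conjugates them into standard position.)

The *numerator* of a rational function of $q^{-s}$ is the polynomial in $q^{-s}$ with constant term $1$ which has the same zeros in $s$, with multiplicities. For $\pi$ generic and quasi-tempered, and $V$ a weight space, $L(s,\pi,V)^{-1}$ is the numerator of $\gamma(s,\pi,V)$.

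For any generic $\pi$, let $\tau$ be the quasi-tempered representation in its Langlands data. It is generic by [R]. One sets $L(s,\pi,V)=L(s,\tau,V)$, and likewise for $\tilde\pi$ and $\tilde\tau$. The $\epsilon$-factor is defined by [Sh, §7]
$$\gamma(s,\pi,V)=\epsilon(s,\pi,V)\,L(1-s,\tilde\pi,V)/L(s,\pi,V).$$

Now let $P$ be maximal and $\sigma$ unitary, generic and supercuspidal. Put $L_j(s)=L(s,\sigma,V_j)$ and $L_{-j}(s)=L(s,\tilde\sigma,V_j)$.

**(1.3.3)** [Sh, 7.3, 7.8]. The poles of $L_j$ are purely imaginary, and $L_{-j}(s)=\overline{L_j(\bar s)}$.

**(1.3.4)** [Sh, 3.6]. One has $\mu(\sigma_{s\tilde\alpha})\sim\prod_{j=1}^m\gamma(js,\sigma,V_j)\,\gamma(-js,\tilde\sigma,V_j)$.

**(1.3.5)** [W, IV.1.2, V.2]. Up to a constant, $\mu(\sigma_{s\tilde\alpha})^{-1}$ is the composite of the intertwining operators $J_{\overline P|P}(\sigma_{s\tilde\alpha})$ and $J_{P|\overline P}(\sigma_{s\tilde\alpha})$, each of which has at most simple poles. This bound is elementary: it comes from the Jacquet module of $i_P^G\sigma_{s\tilde\alpha}$, which has length at most two.

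**1.4.** For an admissible $\phi:W_F\times\mathrm{SL}_2(\mathbb C)\to{}^LM$, put
$$\phi^{gal}(w)=\phi\bigl(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2})\bigr).$$
Let $W_F$ act on an ${}^LM$-module $V$ through $\phi^{gal}$. Let $N$ be the endomorphism of $E=V^{I_F}$ given by the standard upper nilpotent element of $\mathfrak{sl}_2$, so that $Fr\,N=q^{-1}N\,Fr$. The Artin factors are [T, 4.1.6]
$$L(s,\phi,V)=\det(1-q^{-s}Fr\mid\ker N)^{-1},$$
$$\epsilon(s,\phi,V)=\epsilon(s,\phi^{gal},V)\det(-q^{-s}Fr\mid E/\ker N),$$
$$\gamma(s,\phi,V)=\epsilon(s,\phi,V)\,L(1-s,\phi,V^*)/L(s,\phi,V).$$
The $\epsilon$-factor is a monomial, and the analogues of (1.3.1) follow from these formulas.

**(1.4.1)** *If $\phi$ is a twist of a bounded homomorphism and $V$ is a weight space of $S_M$ or the dual of one, then $L(s,\phi,V)^{-1}$ is the numerator of $\gamma(s,\phi,V)$.*

Twisting only translates $s$, so we may take $\phi$ bounded. The eigenvalues of $Fr$ on $\ker N$ then have modulus at most $1$. Hence the poles of $L(s,\phi,V)$ lie in $\Re s\le0$ and those of $L(1-s,\phi,V^*)$ in $\Re s\ge1$. Nothing cancels.

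**1.5.** Let $\pi$ be a generic representation of $M$ with supercuspidal support $(M_1,\sigma)$, and let $\phi_\sigma:W_F\to{}^LM_1$ be a parameter of $\sigma$. Conjugate the Langlands data $(M_2,\tau)$ of $\pi$ in $M$ so that $M_1\subset M_2$ and $\tau$ has supercuspidal support $(M_1,\sigma)$. By construction, and up to $\widehat M$-conjugacy, the parameter $\phi_\pi$ of [He1, 5.3, 5.5] has the following properties.

**(1.5.1)** $\phi_\pi^{gal}=\phi_\sigma$.

**(1.5.2)** $\phi_\pi$ is a twist, by an element of $a^*_{M_2,\mathbb C}$, of a bounded homomorphism into ${}^LM_2$.

These are also the properties used in [He2, 1.5, 3.2, 3.3]. Our results hold for any homomorphism that has them.

## 2.

In this section $P=MU$ is maximal, $\sigma$ is a unitary generic supercuspidal representation of $M$, and $\phi:W_F\to{}^LM$ is admissible and elliptic. We abbreviate $\sigma_{s\tilde\alpha}$ and $\phi_{s\tilde\alpha}$ to $\sigma_s$ and $\phi_s$. Throughout, $x$ is real and $t$ is purely imaginary. Let $H_t$ be the connected centralizer of $\phi_t(W_F)$ in $\widehat G$.

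For $1\le j\le m$, let $a_j(t)\ge 0$ and $b_j(t)\ge0$ be the orders of the poles at $jt$ of $L(\cdot,\sigma,V_j)$ and $L(\cdot,\phi,V_j)$, respectively.

**2.1 Lemma:** *One has $\sum_ja_j(t)\le1$. The function $\mu(\sigma_s)$ has a pole at $s=x+t$ if and only if $|x|=1/j$ for some $j$ with $a_j(t)\ne0$.*

*Proof:* By the definition of $L$ and the second relation in (1.3.1), we have $\gamma(s,\sigma,V_j)\sim L_{-j}(1-s)/L_j(s)$, and similarly for $\tilde\sigma$. So (1.3.4) becomes
$$\mu(\sigma_s)\sim\prod_{0<|j|\le m}\frac{L_j(1+js)}{L_j(js)} .$$
The $L_j$ have no zeros. By (1.3.3), their poles are imaginary, and $L_j$ has a pole of order $a_{|j|}(t)$ at $jt$ for either sign of $j$. On the line $t+\mathbb R$, the factor $L_j(js)$ can therefore be singular only at $t$, and $L_j(1+js)$ only at $t-1/j$.

Thus, on this line, $\mu(\sigma_s)$ vanishes to order $2\sum_{j=1}^m a_j(t)$ at $t$, has poles of order $a_j(t)$ at $t\pm1/j$, and has no other zero or pole. By (1.3.5), the order of vanishing is at most $2$. $\square$

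**2.2 Lemma:** *One has $\sum_jb_j(t)\le1$. The group $H_t$ is not a torus and $q^{x\tilde\alpha}$ is $q$-distinguished in it if and only if $|x|=1/j$ for some $j$ with $b_j(t)\ne0$.*

*Proof:* The semisimple element $\phi_t(Fr)$ acts on $V_j$ as $q^{-jt}\phi(Fr)$. Hence
$$b_j(t)=\dim V_j^{\phi_t(W_F)}=\dim\bigl(V_j\cap\mathrm{Lie}\,H_t\bigr).$$
The homomorphisms $\phi_t$ and $\phi$ have the same centralizer in $\widehat M$. So the connected centralizer of $S_M$ in $H_t$ is $(H_t\cap\widehat M)^\circ=S_M$, and $S_M$ is a maximal torus of $H_t$. Its subtorus $S_G$ has codimension one and is central. Thus $H_t$ has at most one positive root, where a root is called positive if its root space lies in $\hat{\mathfrak u}$.

The number of positive roots is $\sum_jb_j(t)$. If it is $0$, then $H_t$ is a torus. If $b_j(t)=1$, the two roots of $H_t$ take the values $q^{\pm jx}$ on $q^{x\tilde\alpha}$. One of these equals $q$ exactly when $|x|=1/j$. $\square$

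**2.3 Theorem:** *Consider the following statements.*

*(i) $L(s,\sigma,V_j)=L(s,\phi,V_j)$ for $1\le j\le m$.*

*(ii) For every complex number $x+t$, the function $\mu(\sigma_s)$ has a pole at $s=x+t$ if and only if $H_t$ is not a torus and $q^{x\tilde\alpha}$ is $q$-distinguished in $H_t$.*

*Then (i) implies (ii). If $\phi$ is bounded, (ii) implies (i).*

*Proof:* By the two lemmas, all $a_j(t)$ and $b_j(t)$ lie in $\{0,1\}$, and (ii) says that $a_j(t)=b_j(t)$ for all $j$ and $t$. In other words, (ii) says that the two sides of (i) have the same poles on the imaginary axis, with multiplicities. This certainly follows from (i).

If $\phi$ is bounded, neither side has any other pole. Both sides are reciprocals of polynomials in $q^{-s}$ with constant term $1$, so (ii) then forces them to be equal. $\square$

Boundedness of the parameter of a unitary supercuspidal representation is a standing convention of [He2, 1.5], and the converse needs it. For example, take $G=\mathrm{GL}_2(F)$, $\sigma=\eta\otimes1$ with $\eta$ unitary and ramified, and $\phi=|\cdot|\oplus1$. Then $\mu$ has no pole and every $H_t$ is a torus, but (i) fails.

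**2.4 Corollary:** *If $\gamma(s,\sigma,V_j)\sim\gamma(s,\phi,V_j)$ for all $j$, then $(\sigma,\phi)$ satisfies (LM).*

*Proof:* By 1.2 and (1.4.1), taking numerators gives (i). Condition (LM) is the case $t=0$, $x>0$ of (ii), because the reduced root is a positive multiple of $\tilde\alpha$. $\square$

## 3.

We turn to the second theorem. Now $P=MU$ is any parabolic subgroup and $V$ is any sum of weight spaces of $S_M$ in $\hat{\mathfrak u}$.

If $M_1\subset M$ is a Levi subgroup, then $S_M\subset S_{M_1}$, so $V$ is also a sum of weight spaces of $S_{M_1}$. For a generic representation $\sigma$ of $M_1$, the factor $\gamma(s,\sigma,V)$ is therefore defined relative to $QU$, where $Q$ is any parabolic subgroup of $M$ with Levi factor $M_1$. It does not depend on $Q$, since it involves only roots occurring in $U$.

Both parts of the next lemma go back to [Sh, (3.13) and 3.4].

**3.1 Lemma:** *(a) If $\pi$ is a generic representation of $M$ with supercuspidal support $(M_1,\sigma)$, then $\gamma(s,\pi,V)=\gamma(s,\sigma,V)$.*

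*(b) For every admissible $\phi:W_F\times\mathrm{SL}_2(\mathbb C)\to{}^LM$, one has $\gamma(s,\phi,V)=\gamma(s,\phi^{gal},V)$.*

*Proof:* (a) We can choose $Q$ so that $\pi\subset i_Q^M\sigma$, and $\sigma$ is generic by [R]. Both sides are multiplicative in $V$, so we may take $V$ to be a single weight space. Both sides are then formed inside one $M_\alpha$, in which $P\cap M_\alpha$ is maximal. The irreducible ${}^LM_1$-constituents of $V$ are its $S_{M_1}$-weight spaces, so (1.3.2), applied in $M_\alpha$, gives the identity.

(b) In the notation of 1.4, let $A$ be the operator $q^{-s}Fr$ on $E/\ker N$. The corresponding quotient for $V^*$ is $E^*/\ker({}^tN)=(NE)^*$. The map $N$ identifies $E/\ker N$ with $NE$, and $Fr\,N=q^{-1}N\,Fr$. Hence $q^{s-1}Fr$ acts on $(NE)^*$ as ${}^tA^{-1}$. Therefore
$$\frac{\gamma(s,\phi,V)}{\gamma(s,\phi^{gal},V)}=\frac{\det(-A)\det(1-A^{-1})}{\det(1-A)}=1.\qquad\square$$

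**3.2 Theorem:** *Let $P_1=M_1U_1\subset P$ be a parabolic subgroup with $M_1\subset M$, and let $\sigma$ be a generic supercuspidal representation of $M_1$. Let $\phi_\sigma:W_F\to{}^LM_1$ be admissible, and assume that*
$$\gamma(s,\sigma,V')=\gamma(s,\phi_\sigma,V')$$
*for every weight space $V'$ of $S_{M_1}$ in $\mathrm{Lie}({}^LU_1)$.*

*(a) If $\phi_\sigma$ is elliptic, as (LM) presupposes, then (LM) holds for $(\sigma_\lambda,(\phi_\sigma)_\lambda)$ whenever $\sigma_\lambda$ is unitary.*

*(b) Let $\pi$ be a generic irreducible subquotient of $i^M_{P_1\cap M}\sigma$, and let $\phi_\pi$ satisfy (1.5.1). Then*
$$\gamma(s,\pi,V)=\gamma(s,\phi_\pi,V).$$
*In particular, this holds for a discrete series representation and its parameter from [He1, 5.3].*

*Proof:* (a) By (1.3.1) and its Artin analogue, the assumed equalities survive twisting up to monomials. Apply 2.4 in each $M_{1,\alpha}$.

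(b) By 3.1(a), the assumption and 3.1(b), in this order,
$$\gamma(s,\pi,V)=\gamma(s,\sigma,V)=\gamma(s,\phi_\sigma,V)=\gamma(s,\phi_\pi,V).\qquad\square$$

**3.3 Corollary:** *In the situation of 3.2(b), suppose that $\phi_\pi$ also satisfies (1.5.2), as the parameter of [He1, 5.5] does. Then*
$$L(s,\pi,V)=L(s,\phi_\pi,V)\qquad\text{and}\qquad\epsilon(s,\pi,V)=\epsilon(s,\phi_\pi,V).$$

*Proof:* Take $(M_2,\tau)$ as in 1.5, and let $V'\subset V$ be a weight space of $S_{M_2}$. The chain of equalities above, applied to $M_2$, gives
$$\gamma(s,\tau,V')=\gamma(s,\phi_\pi,V').$$
By (1.3.1), also $\gamma(s,\tilde\tau,V')\sim\gamma(s,\phi_\pi,V'^*)$. Take numerators, using (1.4.1), and multiply over $V'$. This gives
$$L(s,\pi,V)=L(s,\phi_\pi,V),\qquad L(s,\tilde\pi,V)=L(s,\phi_\pi,V^*).$$
Together with 3.2(b), these yield the equality of $\epsilon$-factors. $\square$

## 4.

We close with the non-generic case. In [He2, §4] it is treated under the conjectures of [Sh, §9], that tempered $L$-packets have generic members and that $\mu$ is constant on discrete $L$-packets. It is also assumed there that generic supercuspidal representations have parameters with the correct local factors.

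In that framework, let $\pi$ have Langlands data $(M_2,\tau)$. Its local factors are by definition those of a generic member $\tau'$ of the packet of $\tau$, and its parameter is that of $\tau'$. The equalities of [He2, 4.4] therefore follow from 3.3 applied to $\tau'$, under the same assumptions. Nothing in sections 2 and 3 depends on these conjectures about $L$-packets.
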